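\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ind}{\mathbf{1}}

\title{A Simple Deterministic Scaling Algorithm for\\ Maximum Weight Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ene and Nguyen recently showed that a maximum-weight common independent set of two matroids can be found with $O(nr\log n\sqrt{\log r}\log W)$ independence queries in expectation, where $n$ is the number of elements, $r$ is the smaller rank, and $W$ is the largest of the integer weights. We give a short proof of a stronger statement: a deterministic algorithm needs only $O(nr\log r\log W)$ queries. The algorithm repeats one breadth-first search, which updates the prices whenever its newest layer is small and then keeps going. The analysis uses only fundamental circuits and the optimality of the Greedy algorithm.
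\end{abstract}

\section{Introduction}

An instance of maximum weight matroid intersection consists of two matroids $M_1,M_2$ on a set $E$ of $n$ elements, together with weights $w\colon E\to\mathbb Z$. The task is to find a heaviest set that is independent in both matroids, and the cost of an algorithm is the number of times it asks whether a set is independent. We write $r$ for the smaller of the two ranks and $W$ for the largest weight. Throughout, $\log x$ stands for $\max\{1,\log_2x\}$.

The classical algorithms for the problem \cite{Law75,Edm79,Fra81,BCG86} were followed by scaling algorithms \cite{FZ95,SI95}, and then by a cutting plane algorithm with $\widetilde O(n^2\log W)$ queries \cite{LSW15}. Without weights, the query complexity was lowered to $\widetilde O(nr)$ \cite{Ngu19,CLSSW19} and later to $\widetilde O(nr^{3/4})$ \cite{BBMN21,Bli21}. Auction algorithms give $(1-\varepsilon)$-approximations with $\widetilde O(n\operatorname{poly}(1/\varepsilon))$ queries \cite{BT25,HK26,Ter26}. For the exact weighted problem, Ene and Nguyen \cite{EN26} recently reached $\widetilde O(nr\log W)$ queries with a randomized algorithm. We give a simpler proof of their theorem, which also removes the randomness and saves a factor of at least $\sqrt{\log r}$. Table~\ref{tab:bounds} compares the bounds.

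\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Independence queries & Guarantee & Reference\\
\hline\hline
$O(nr^2)$ & Deterministic & \cite{BCG86}\\ \hline
$\widetilde O(nr^{3/4}W)$ & Randomized & \cite{HKK19}+\cite{Bli21}\\ \hline
$\widetilde O(n^2\log W)$ & Randomized & \cite{LSW15}\\ \hline
$O(nr\log n\sqrt{\log r}\log W)$ & Randomized & \cite{EN26}\\ \hline
$O(nr\log r\log W)$ & Deterministic & \textbf{This work}\\ \hline
\end{tabular}
\caption{Query bounds for finding an optimal solution of a weighted instance.}\label{tab:bounds}
\end{table}

\begin{thm}\label{thm:main}
A maximum-weight common independent set can be found deterministically with $O(nr\log r\log W)$ independence queries.
\end{thm}

The prices, the exchange graph and the augmentations below are those of Frank's weight-splitting algorithm \cite{Fra81}. Keeping two bases and splitting the weights only approximately goes back to \cite{FZ95,SI95}; see also \cite{BT25}, and \cite{GT89} for matchings. We find exchanges by the binary search of \cite{Ngu19,CLSSW19}. From \cite{EN26} we take the idea of updating the prices at a small layer of the search and measuring progress by the duality gap. What is new is how we pay for that layer. The proof is self-contained apart from two textbook facts, stated in Section~\ref{sec:facts}.

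\subsection{Algorithm overview}

We split the weights into prices $p_1,p_2$ and keep a $p_i$-maximum basis $B_i$ of each matroid $M_i$. The sum $U=p_1(B_1)+p_2(B_2)$ bounds the optimum from above, and bit scaling keeps it within $O(r)$ of the optimum. Let $k$ count the elements that have a positive price in one basis and are missing from the other. To reduce $k$, we look for an augmenting path by breadth-first search (BFS). In Frank's algorithm, the prices change only when the search is stuck, and each change lowers $U$ by $\Omega(k)$. This is too slow, because a layer costs about $n$ queries, a search can have $\Omega(r)$ layers, and there can be $\Omega(r)$ searches.

Ene and Nguyen cut the search at a small layer, delete that layer from the current solution, update the prices, and start a new search. They can afford the restarts while $k>\sqrt r$, using the monotonicity of distances under augmentation. For $k\le\sqrt r$ they use a second algorithm. It extends the randomized heavy/light reachability method of \cite{BBMN21} to changing prices and tunes it by a doubling scheme.

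We do not delete the small layer. We let $p_1+p_2$ exceed the weight by one more unit on that layer, and we call the accumulated overshoot the \emph{surplus}. The bases and all arcs of the search forest survive this update, so \emph{the search simply continues}. Each layer is then easy to account for.
\begin{itemize}
\item A large layer has $\Omega(k)$ elements of $B_2$. One search meets $O(r/k)$ of these, and summing over $k$ gives the harmonic sum familiar from the unweighted problem \cite{Cun86}.
\item A small layer lowers $U$ by at least one, and by at least twelve times the surplus it creates. So the initial gap bounds the number of small layers, and the total surplus is a small fraction of that gap.
\end{itemize}
Removing the surplus afterwards leaves a gap that is three times smaller than the bound we started with. We do this once per bit, and $O(\log r)$ more times at the end to make the gap zero. To keep these last repetitions cheap when $W$ is small, we stop searching once $kW$ is a small fraction of the gap bound. This cuts the harmonic sum down to $O(\log W)$.

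\section{Preliminaries}

\subsection{Matroid definitions and facts}\label{sec:facts}

We use standard matroid terminology; both facts below are in \cite[Chapters 39--40]{Sch03}. We write $B-x+f$ for $(B\setminus\{x\})\cup\{f\}$, $p(A)$ for $\sum_{e\in A}p(e)$, and $\ind_A$ for the indicator function of $A$. A basis is \emph{$p$-maximum} if no basis has a larger value of $p$. An \emph{exchange} for a basis $B$ is a pair $(x,f)$ with $x\in B$ and $f\notin B$ such that $B-x+f$ is a basis.

\begin{fact}[Fundamental circuits]\label{fact:circuit}
If $B$ is a basis and $f\notin B$, then $B+f$ contains exactly one circuit $C(f,B)$. Thus, for $Y\subseteq B$, the set $(B\setminus Y)+f$ is independent if and only if $Y$ meets $C(f,B)$. In particular, for $x\in B$, the pair $(x,f)$ is an exchange if and only if $x\in C(f,B)$.
\end{fact}

\begin{fact}[Optimal bases]\label{fact:greedy}
A basis is $p$-maximum if and only if $p(x)\ge p(f)$ for each of its exchanges $(x,f)$. The Greedy algorithm finds such a basis with $n$ queries.
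\end{fact}

An exchange $(x,f)$ of a $p$-maximum basis is \emph{tight} if $p(x)=p(f)$. Performing a tight exchange gives another $p$-maximum basis.

We discard the elements of negative weight, compute both ranks greedily, and truncate both matroids to rank $r$ by declaring all larger sets dependent. This takes $O(n)$ queries and preserves the optimum. We may assume $r,W\ge1$, since otherwise the empty set is optimal.

\subsection{Weight splitting with surplus}

Let $c\colon E\to\{0,\dots,W\}$, and let $\OPT(c)$ be the largest $c$-weight of a common independent set. A \emph{state} for $c$ consists of nonnegative integer \emph{prices} $p_1,p_2$ on $E$ with $p_1+p_2\ge c$, together with a $p_i$-maximum basis $B_i$ of $M_i$ for $i=1,2$. Its \emph{dual value} $U$ and its \emph{surplus} $\sigma$ are
\[
U=p_1(B_1)+p_2(B_2),\qquad \sigma=\sum_{e\in E}\bigl(p_1(e)+p_2(e)-c(e)\bigr).
\]
The \emph{excess} of an element $e$ is
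\[
\ex(e)=\begin{cases}p_1(e)&\text{if }e\in B_1\setminus B_2,\\ p_2(e)&\text{if }e\in B_2\setminus B_1,\\ 0&\text{otherwise.}\end{cases}
\]
An element is \emph{active} if its excess is positive, and $k$ denotes the number of active elements.

\begin{lem}[Weak duality]\label{lem:dual}
Every state satisfies $\OPT(c)\le U\le c(B_1\cap B_2)+\sigma+\ex(E)$.
\end{lem}

\begin{proof}
A common independent set $I$ extends to a basis of each matroid, and the prices are nonnegative. Hence $c(I)\le p_1(I)+p_2(I)\le U$. The second inequality follows from $U=(p_1+p_2)(B_1\cap B_2)+\ex(E)$.
\end{proof}

We call $U-\OPT(c)$ the \emph{gap}. For a real number $\Gamma\ge0$, a state is \emph{$\Gamma$-good} if
\[
\sigma=0,\qquad U-\OPT(c)\le\Gamma,\qquad k\le\Gamma.
\]
If a state is $\Gamma$-good with $\Gamma<1$, then $\ex(E)=0$, and Lemma~\ref{lem:dual} shows that the common independent set $B_1\cap B_2$ is optimal.

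\section{The main algorithm}

Algorithm~\ref{alg:main} relies on one subroutine, whose guarantee we prove in Section~\ref{sec:refine}.

\begin{prop}[Refinement]\label{prop:refine}
For $1\le\Gamma\le3r$, the procedure $\textsc{Refine}(\Gamma)$ turns a $\Gamma$-good state into a $(\Gamma/3)$-good state for the same weights. It makes $O\bigl(n\Gamma\log r+nr\log\min\{r,W\}\bigr)$ queries.
\end{prop}

\begin{algorithm}[ht]
\caption{Maximum weight matroid intersection}\label{alg:main}
\begin{algorithmic}[1]
\State $c,p_1,p_2\gets0$; let $B_1,B_2$ be any bases of $M_1,M_2$.
\For{$b=\lfloor\log_2W\rfloor,\dots,1,0$}
  \State Let $\beta(e)$ be the coefficient of $2^b$ in the binary expansion of $w(e)$.
  \State $c\gets2c+\beta$; $p_1\gets2p_1+\beta$; $p_2\gets2p_2$; recompute $B_1,B_2$ greedily.\label{line:scale}
  \State \Call{Refine}{$3r$}
\EndFor
\State $\Gamma\gets r$.
\While{$\Gamma\ge1$}
  \State \Call{Refine}{$\Gamma$}; $\Gamma\gets\Gamma/3$.
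\EndWhile
\State \Return $B_1\cap B_2$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial state is $r$-good. Suppose the state is $r$-good before line~\ref{line:scale}. That line keeps $\sigma=0$, replaces $U$ by at most $2U+r$, and at least doubles $\OPT(c)$. The new gap is therefore at most $3r$. Also $k\le|B_1|+|B_2|=2r$. So the state is $3r$-good, and $\textsc{Refine}(3r)$ makes it $r$-good again. The first loop thus ends with an $r$-good state for $c=w$. The second loop ends with a $\Gamma$-good state for some $\Gamma<1$, so the output is optimal.

Greedy uses $O(n\log W)$ queries in all. There are $O(\log W+\log r)$ calls to \textsc{Refine}, and their arguments sum to $O(r\log W)$. By Proposition~\ref{prop:refine}, the number of queries is
\[
O\bigl(nr\log r\log W+nr(\log W+\log r)\log\min\{r,W\}\bigr)=O(nr\log r\log W).\qedhere
\]
\end{proof}

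\section{The exchange graph}

The \emph{exchange graph} of a state has vertex set $E$ and two types of arcs:
\begin{align*}
\text{a \emph{1-arc} }x\to f&\quad\text{for each tight exchange $(x,f)$ of $B_1$, with respect to $M_1$ and $p_1$;}\\
\text{a \emph{2-arc} }f\to x&\quad\text{for each tight exchange $(x,f)$ of $B_2$, with respect to $M_2$ and $p_2$.}
\end{align*}
A 1-arc leaves $B_1$ and a 2-arc enters $B_2$. Consequently, \emph{the head of an arc is never the tail of an arc of the same type}. A path $v_0,\dots,v_m$ is \emph{chordless} if there is no arc $v_a\to v_b$ with $b>a+1$. The next two lemmas are standard \cite{Fra81}, and we include their short proofs.

\begin{lem}[Unit price changes]\label{lem:unit}
Let $p$ be integral, let $B$ be a $p$-maximum basis, and let $A\subseteq E$. If no tight exchange $(x,f)$ has $x\in A$ and $f\notin A$, then $B$ is $(p-\ind_A)$-maximum. If none has $x\notin A$ and $f\in A$, then $B$ is $(p+\ind_A)$-maximum.
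\end{lem}

\begin{proof}
In both cases, the difference $p(x)-p(f)$ of an exchange drops by at most one, and it drops only for exchanges that are not tight. For these it was at least one. Now apply Fact~\ref{fact:greedy}.
\end{proof}

\begin{lem}[Augmentation]\label{lem:augment}
For $i=1,2$, performing the exchanges of all $i$-arcs of a chordless path turns $B_i$ into another $p_i$-maximum basis. Afterwards, each interior vertex of the path lies in both bases or in neither.
\end{lem}

\begin{proof}
List the exchanges of the $i$-arcs as $(x_1,f_1),(x_2,f_2),\dots$, in path order if $i=1$ and in reverse path order if $i=2$. Since the path is chordless, $(x_a,f_b)$ is not a tight exchange for $a<b$. Now sort the list by nondecreasing price $p_i(x_a)=p_i(f_a)$, keeping the old order among equal prices, and renumber it. Then
\[
x_a\notin C(f_b,B_i)\qquad\text{whenever }a<b.
\]
This follows from Fact~\ref{fact:greedy} if $p_i(x_a)<p_i(f_b)$, and from the old order if the two prices are equal. Perform the exchanges in the sorted order. When the turn of $(x_b,f_b)$ comes, no element of $C(f_b,B_i)$ has been removed. So this circuit is still the fundamental circuit of $f_b$, and the exchange yields a basis. The total price never changes.

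The arc types alternate along the path. An interior vertex entered by a 1-arc and left by a 2-arc joins both bases. One entered by a 2-arc and left by a 1-arc leaves both.
\end{proof}

\section{BFS with price updates}

Algorithm~\ref{alg:search} takes a state with $k\ge1$. We assume that at least half of the active elements lie in $B_1$; otherwise the indices $1$ and $2$ trade places for the duration of the call. An element $e$ is a \emph{target} if $e\in B_2\setminus B_1$ or $p_1(e)=0$. Arcs and targets always refer to the current prices.

We call an iteration of the loop a \emph{round}, and the set $L\subseteq B_2$ its \emph{layer}. Each element of the reached set $R$ has a \emph{time}. The elements of $S$ have time $0$, and the elements added in round $j$ by lines~\ref{line:one} and~\ref{line:two} have times $2j-1$ and $2j$, respectively.

\begin{algorithm}[ht]
\caption{\textsc{Search}}\label{alg:search}
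\begin{algorithmic}[1]
\State $S\gets\{e\in B_1: e\text{ is active}\}$; $R\gets S$.
\Loop
  \State Add to $R$ the heads of all 1-arcs leaving $R$; $P\gets R$.\label{line:one}
  \State Add to $R$ the heads of all 2-arcs leaving $R$; $L\gets R\setminus P$.\label{line:two}
  \If{$R$ contains a target}
    \State Let $t$ be a target in $R$ of minimum time.
    \State From $t$, repeatedly step to an in-neighbor in $R$ of minimum time, until $S$ is reached.\label{line:trace}
    \State Perform the exchanges of the resulting path from $S$ to $t$, and \Return.
  \EndIf
  \If{$|L|\le|S|/13$}
    \State $p_1\gets p_1-\ind_P$; $p_2\gets p_2+\ind_R$.\Comment{Price update}\label{line:update}
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

The following lemma is the heart of the proof. Its last part is the reason the search never restarts.

\begin{lem}[Price update]\label{lem:update}
Each execution of line~\ref{line:update} has the following properties.
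\begin{enumerate}
\item The new prices and the old bases form a state, and no excess increases.
\item The surplus grows by $|L|$, and $U$ drops by at least $|S|-|L|\ge\max\{1,12|L|\}$.
\item Every arc through which an element was added to $R$ remains an arc.
\end{enumerate}
\end{lem}

\begin{proof}
The head of an arc is never the tail of an arc of the same type. So before the update, no 1-arc leaves $P$ and no 2-arc leaves $R$. By Lemma~\ref{lem:unit}, both bases remain optimal. The set $R$ contains no target, so $p_1$ remains nonnegative and $p_2$ does not change on $B_2\setminus B_1$. Hence no excess increases. The sum $p_1+p_2$ grows by $\ind_L$. This proves the first part and the claim about the surplus.

Since $R$ contains no target, $P\cap B_2\subseteq P\cap B_1$. The set $S$ also lies in $P\cap B_1$, and it is disjoint from $B_2$. Therefore $U$ drops by
\[
|P\cap B_1|-|R\cap B_2|\ \ge\ \bigl(|S|+|P\cap B_2|\bigr)-\bigl(|P\cap B_2|+|L|\bigr)\ =\ |S|-|L|.
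\]
This integer is at least $\max\{1,12|L|\}$, because $|S|\ge1$ and $|S|\ge13|L|$.

Finally, every 1-arc used so far has both ends in $P$, and every 2-arc used so far has both ends in $R$. In each case the relevant price changes by the same amount at both ends. The bases do not change, so the exchange stays tight.
\end{proof}

\begin{lem}[One search]\label{lem:search}
\textsc{Search} returns a state in which $k$ is smaller and no excess is larger than before. It lowers $U$ by some amount $\delta\ge0$, raises $\sigma$ by at most $\delta/12$, and makes $O\bigl(n(\delta+r/k+\log r)\bigr)$ queries, where $k$ is the initial number of active elements.
\end{lem}

\begin{proof}
\emph{Number of rounds.} Every round but the last either updates the prices or has $|L|>|S|/13\ge k/26$. The layers are disjoint subsets of $B_2$, so at most $26r/k$ rounds are of the second kind. Each price update lowers $U$ by at least one and $U\ge\OPT(c)$, so the search ends. The final exchanges do not affect $U$ or $\sigma$. By Lemma~\ref{lem:update}, the surplus rises by at most $\delta/12$, and the number of rounds is $N\le\delta+26r/k+1$.

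\emph{The path.} By part 3 of Lemma~\ref{lem:update}, each element of $R\setminus S$ has an in-neighbor of smaller time. So line~\ref{line:trace} finds a path $v_0,\dots,v_m=t$ with $v_0\in S$ and strictly increasing times. In particular $m\le2N$, and $t$ is the only target on the path. The path is chordless because $v_{b-1}$ has minimum time among the in-neighbors of $v_b$ in $R$. By Lemma~\ref{lem:augment}, the result is a state.

\emph{Progress.} We check that every vertex of the path ends with excess zero. If $m=0$, then $t\in S\subseteq B_1\setminus B_2$ is a target, so $\ex(t)=p_1(t)=0$. Let $m\ge1$. The interior vertices are covered by Lemma~\ref{lem:augment}. The vertex $v_0\in B_1\setminus B_2$ either leaves $B_1$ or joins $B_2$, so it ends in both bases or in neither. The same holds for $t$ if $t\in B_2\setminus B_1$. Otherwise $p_1(t)=0$. The last arc is then a 2-arc, since the tail of a 1-arc into $t$ would also be a target. So $t$ leaves $B_2$, and its excess is at most $p_1(t)=0$. Thus no excess increases during the call, and $v_0$ is no longer active.

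\emph{Number of queries.} By Fact~\ref{fact:circuit}, one query tells whether a set $Y\subseteq B_i$ meets $C(f,B_i)$. If it does, repeatedly halving $Y$ finds an element of the intersection with $O(\log r)$ more queries. For line~\ref{line:one}, we test each $f\notin R\cup B_1$ once, with
\[
Y=\{x\in R\cap B_1:p_1(x)=p_1(f)\}.
\]
For line~\ref{line:two}, we take each $f\in R\setminus B_2$ in turn. As long as the set
\[
Y=\{x\in B_2\setminus R:p_2(x)=p_2(f)\}
\]
meets $C(f,B_2)$, we find an element of the intersection and add it to $R$. A round therefore costs $O(n+|L|\log r)$ queries, and all rounds together cost $O(nN+r\log r)$. Each of the $m\le2N$ steps of line~\ref{line:trace} costs $O(n)$ queries if we test all possible in-neighbors. Since $r\le n$, the stated bound follows.
\end{proof}

\section{Algorithm for a single refinement}\label{sec:refine}

Algorithm~\ref{alg:refine} searches until few elements are active, and then removes the surplus one unit at a time.

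\begin{algorithm}[ht]
\caption{$\textsc{Refine}(\Gamma)$}\label{alg:refine}
\begin{algorithmic}[1]
\While{$k>\Gamma/(6W)$}
  \State \textsc{Search}
\EndWhile
\While{some $e$ has $p_1(e)+p_2(e)>c(e)$}
  \State Choose $i$ with $p_i(e)>0$.
  \State If $B_i$ has a tight exchange $(e,f)$, set $B_i\gets B_i-e+f$.\label{line:swap}
  \State $p_i(e)\gets p_i(e)-1$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
\emph{The first loop.} At the start, $p_1+p_2=c\le W$, so every excess is at most $W$. By Lemma~\ref{lem:search}, this remains true during the loop. The gap starts at most $\Gamma$ and stays nonnegative, so the values $\delta$ of the searches sum to at most $\Gamma$. When the loop ends, we therefore have
\[
\sigma\le\Gamma/12,\qquad k\le\Gamma/6,\qquad \ex(E)\le kW\le\Gamma/6.
\]
By Lemma~\ref{lem:dual}, the gap is now at most $\sigma+\ex(E)\le\Gamma/4$.

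\emph{The second loop.} After line~\ref{line:swap}, no tight exchange of $B_i$ removes $e$: either there was none, or $e$ is no longer in $B_i$. By Lemma~\ref{lem:unit} with $A=\{e\}$, lowering $p_i(e)$ again gives a state. Each iteration lowers $\sigma$ by one and does not raise $U$, and only $e$ and $f$ can become active. After at most $\Gamma/12$ iterations, we have $\sigma=0$, a gap of at most $\Gamma/4$, and
\[
k\le\Gamma/6+2\cdot\Gamma/12=\Gamma/3.
\]
So the final state is $(\Gamma/3)$-good.

\emph{Number of queries.} The second loop makes $O(n)$ queries per iteration, and $O(n\Gamma)$ in total. The searches start from distinct integers $k$ with $\Gamma/(6W)<k\le\Gamma$. Hence there are at most $\Gamma$ searches, and the sum of $1/k$ over them is at most $1+\ln\min\{\Gamma,6W\}$. Summing the bound of Lemma~\ref{lem:search} and using $\Gamma\le3r$ gives
\[
O\bigl(n\Gamma+nr\log\min\{r,W\}+n\Gamma\log r\bigr)
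\]
queries. This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
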